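\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\f}{{\bf 5}}
\newcommand{\fb}{\bar{\bf 5}}
\newcommand{\ten}{{\bf 10}}

\begin{document}

\begin{center}
{\Large\bf SU(5) Compatible Yukawaon Model With\\
All Nine U(3) Family Gauge Bosons at 1 TeV}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Koide's SU(5) compatible yukawaon model with family symmetry U(3)$\times$O(3) was designed to have U(3) broken near 1 TeV. We show that its assignment of fields forbids this. If U(3) acts on the lepton doublets and the $d^c$ quarks, $K^+\to\pi^+\nu\bar\nu$ requires a scale above 47 TeV for every scalar sector and every family mixing. We then construct a renormalizable, anomaly-free supersymmetric SU(5)$\times$U(3)$\times$O(3) model which avoids the bound. U(3) is completely broken at a scale as low as 1 TeV, and all nine gauge bosons weigh 1 TeV or less. Their tree-level couplings to light quarks vanish. A $D$-term makes the octet degenerate for arbitrary yukawaon VEVs and kinetic terms, and the tree-level branching ratio of $\mu\to3e$ is below $10^{-19}$. The model saturates a bound from muon decay which holds with or without unification, so SU(5) need not raise the scale of a lepton family symmetry at all.
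\end{abstract}

\vspace{5mm}
{\large\bf 1. Introduction}

Constant Yukawa couplings break every non-Abelian family symmetry explicitly. In a yukawaon model they are replaced by vacuum expectation values (VEVs) of scalars, so that the symmetry can be gauged. One may then ask whether its gauge bosons can be light enough to be seen while quarks and leptons are unified in SU(5).

Koide \cite{Koide} addressed this question with a family symmetry U(3)$\times$O(3), whose indices are $i$ and $\alpha$. The $\ten_\alpha$ feel only O(3), which is broken near $\Lambda_{GUT}$. The lepton doublets $\ell$ and the quarks $d^c$ lie in two U(3) triplets, $\fb_i$ and $\fb''_i$, with
\begin{equation}
W=(y_e\fb_iY_e^{i\alpha}+y_d\fb''_iY_d^{i\alpha}+M_5\fb'_\alpha)\f'_\alpha
+y_5\fb'_\alpha\ten_\alpha\fb_H .\tag{1.1}
\end{equation}
The gauge couplings stay finite for a U(3) breaking scale $\Lambda_{U3}\sim1$ TeV, and the gauge bosons were expected between 1 and 10 TeV.

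That model has two difficulties. Its U(3)-charged five-plets are $\fb_i+\fb''_i+\f''^{\,i}$, so the SU(5)$^2\times$U(1) anomaly does not cancel. More seriously, the same gauge bosons couple to $d^c$ and to neutrinos.

To state the second difficulty in general, let U(3) act on five-plets but not on the $\ten$. Allow the light fields to be arbitrary mixtures of one triplet with singlets, and write their triplet components as $B\ell$ and $\tilde Bd^c$. We call $w=B^\dagger B$ and $\tilde w=\tilde B^\dagger\tilde B$ the weight matrices; they are unit matrices for pure triplets. Let $w_\ell$ be the smallest eigenvalue of $w$, and put $w_q=(\tilde w_{dd}\tilde w_{ss})^{1/2}$. For Hermitian $3\times3$ generators $X$, define
\begin{equation}
Q(X)=2\sum_\phi|X\langle\phi\rangle|^2,\qquad
\Lambda_F^2=\max_X\frac{Q(X)}{\Tr X^2},\tag{1.2}
\end{equation}
where the sum runs over all canonically normalized complex scalars. For a common coupling $g$, the heaviest boson has mass $g\Lambda_F/\sqrt2$. In Sec.~4 we derive
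\begin{align}
\Lambda_F&>47\ {\rm TeV}\times\sqrt{w_\ell w_q},\tag{1.3}\\
\delta_\mu\equiv G_\mu/G_F-1&\ge v^2w_{ee}w_{\mu\mu}/\Lambda_F^2 .\tag{1.4}
\end{align}
Here $v=174$ GeV, and $G_\mu$ is the constant measured in muon decay. Equation (1.3) excludes the low scale of Ref.~\cite{Koide}. Equation (1.4) applies to any U(3) acting in this way on lepton doublets, unified or not.

Earlier work has gone in two directions. The first keeps a symmetry common to quarks and leptons and makes only some gauge bosons light, by a hierarchical spectrum \cite{KY,GRV} or by permuting the family labels of the quarks \cite{Spec}. Feldmann's SU(5) model \cite{Feldmann} is of this kind. The importance of $K^+\to\pi^+\nu\bar\nu$ was noted in Ref.~\cite{Visible} for particular assignments, and recent models with a shared symmetry have scales of 100 TeV or more \cite{Recent}.

The second direction drops unification and lets the symmetry act on leptons alone \cite{BB,BBB,Lept}. The closest work is that of Belfatto, Beradze and Berezhiani \cite{BBB}. They found the shift of $G_\mu$ for an SU(3) acting on $\ell$, and showed that lepton flavor is conserved if three triplet VEVs are chosen equal. The need for such a custodial symmetry at the TeV scale had been stressed in Ref.~\cite{ACHM}.

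The purpose of this paper is to obtain $w_q=0$ and equality in (1.4) inside SU(5), with no adjustment among VEVs. We know of no earlier unified model with these properties. Two ideas are used.

(i) {\it Only the leptons mix with U(3) triplets.} We make all the chiral families O(3) triplets, and let U(3) act on one vector-like five-plet. The splitting mechanism of Ref.~\cite{Koide} puts $\ell$ and $d^c$ in different multiplets, and only the first of these mixes with the new five-plet. Couplings induced by mixing are familiar for Abelian $Z'$ bosons \cite{Fox}, including in SU(5) \cite{King}.

(ii) {\it A $D$-term fixes the gauge boson masses.} We break U(3) by a Fayet--Iliopoulos term, in the color-flavor locked vacuum known from non-Abelian vortices \cite{vortex}. The matrix which determines the gauge boson masses then enters the $D$-term directly, and is forced to be proportional to unity. This remains true although O(3) is completely broken at $\Lambda_{GUT}$.

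\vspace{5mm}
{\large\bf 2. Would-be Yukawa interactions}

The fields are listed in Table 1. Triplets and antitriplets of U(3) have U(1) charges $+1$ and $-1$. The U(3)-charged spectrum is vector-like, so every anomaly involving U(3) vanishes. The net SU(5) content is three copies of $\fb+\ten$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|ccc}\hline
 & SU(5) & U(3) & O(3)\\ \hline
$\fb_\alpha,\ \fb'_\alpha,\ \fb''_\alpha$ & ${\bf5}^*$ & {\bf1} & {\bf3}\\
$\f'_\alpha,\ \f''_\alpha$ & {\bf5} & {\bf1} & {\bf3}\\
$\ten_\alpha,\ \ten'_\alpha$;\ $\overline\ten{}'_\alpha$;\ ${\bf1}_\alpha$ & {\bf10}; ${\bf10}^*$; {\bf1} & {\bf1} & {\bf3}\\
$\f_H$; $\fb_H$; $\Sigma_2,\Sigma_3$ & {\bf5}; ${\bf5}^*$; ${\bf24}+{\bf1}$ & {\bf1} & {\bf1}\\
$\hat Y_e,\ \hat Y_d,\ \hat Y_u,\ Y_R$ & {\bf1} & {\bf1} & ${\bf5}+{\bf1}$\\ \hline
$\bar F_i$; $F^i$ & ${\bf5}^*$; {\bf5} & {\bf3}; ${\bf3}^*$ & {\bf1}\\
$E_{i\alpha}$; $\bar E^{\alpha i}$ & {\bf1} & {\bf3}; ${\bf3}^*$ & {\bf3}\\
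$\Theta_8,\ \Theta_1$ & {\bf1} & ${\bf8}+{\bf1}$ & {\bf1}\\ \hline
\end{tabular}
\end{center}
\caption{Chiral superfields. The five-plets and ten-plets other than $\f_H,\fb_H$, and the ${\bf1}_\alpha$, have odd matter parity.}
\end{table}

We take over from Ref.~\cite{Koide} the assumption
\begin{equation}
\langle\Sigma_2\rangle=v_2\,{\rm diag}(0,0,0,1,1),\qquad
\langle\Sigma_3\rangle=v_3\,{\rm diag}(1,1,1,0,0),\tag{2.1}
\end{equation}
with $v_2,v_3\sim\Lambda_{GUT}$. The superpotential is the sum of
\begin{align}
W_5={}&(\lambda_D\fb_\alpha\Sigma_3+\lambda_L\fb''_\alpha\Sigma_2)\f''_\alpha
+(y_e\fb_\alpha\hat Y_e^{\alpha\beta}+y_d\fb''_\alpha\hat Y_d^{\alpha\beta}+M'\fb'_\beta)\f'_\beta\notag\\
&+\fb'_\alpha(y_5\ten_\alpha\fb_H+y_1{\bf1}_\alpha\f_H)+\lambda_H\fb_H\Sigma_3\f_H,\tag{2.2}\\
W_{10}={}&(y_u\ten_\alpha\hat Y_u^{\alpha\beta}+M_{10}\ten'_\beta)\overline\ten{}'_\beta
+y_{10}\ten'_\alpha\ten'_\alpha\f_H+\lambda_R{\bf1}_\alpha Y_R^{\alpha\beta}{\bf1}_\beta,\tag{2.3}\\
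W_F={}&F^i(M_5\bar F_i+\lambda E_{i\alpha}\fb_\alpha)+\Tr(\bar E\Theta E),
\qquad\Theta\equiv\kappa_8\Theta_8+\kappa_1\Theta_1 .\tag{2.4}
\end{align}
Equations (2.2) and (2.3) are Koide's interactions with $i$ replaced by $\alpha$. The masses $M'$ and $M_{10}$ are of order $\Lambda_{GUT}$, while $M_5$ is of order 1 TeV.

Other couplings of these fields to U(3) multiplets are excluded by $R$ charges. The superpotential leaves free the charges of $\fb,\ten,\hat Y_e,\hat Y_d,\hat Y_u,F$ and $\Theta$, which we choose generic. It implies
\begin{equation}
\begin{gathered}
R(\fb'')-R(\fb)=R(\Sigma_3)-R(\Sigma_2)=R(\hat Y_e)-R(\hat Y_d),\qquad
R(\fb')-R(\fb)=R(\hat Y_e),\\
R(\Sigma_3)=R(\fb)+R(\hat Y_e)+3R(\ten)+2R(\hat Y_u)-2 .
\end{gathered}\tag{2.5}
\end{equation}
Since $R(\Theta)$ is free, $\Theta$ and $\bar E$ can occur only as the product $\bar E\Theta$, which must multiply $E$. The remaining gauge invariants are $F\bar F$, $F\Sigma\bar F$, $F\bar F$ times the trace of a yukawaon, and $FE$ times $\fb$, $\fb'$ or $\fb''$. By (2.5), only those in (2.4) are allowed. In particular $M_5$ receives no contribution from $\langle\Sigma\rangle$, a danger pointed out in Ref.~\cite{Feldmann}. The same charges forbid further mass terms for $\f'$ and $\f''$.

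In Sec.~3 we show that, for canonical kinetic terms,
\begin{equation}
\langle E\rangle=\sqrt\xi\,{\bf1},\qquad\Lambda_{U3}\equiv\sqrt\xi .\tag{2.6}
\end{equation}
The massless components of the $\fb$-type fields are found by varying $\f''$, $\f'$ and $F$. With $\epsilon_{e,d}=y_{e,d}\langle\hat Y_{e,d}\rangle/M'$, the equations are
\begin{align}
\text{doublets:}&\quad\fb''=0,\quad\fb'=-\epsilon_e\fb,\quad\bar F=-(\lambda/M_5)\langle E\rangle\fb,\tag{2.7}\\
\text{color triplets:}&\quad\fb=0,\quad\fb'=-\epsilon_d\fb'',\quad\bar F=0 .\tag{2.8}
\end{align}
Each set has exactly three solutions. The light $d^c$ have no $\bar F$ component, so
\begin{equation}
\tilde w=0 .\tag{2.9}
\end{equation}
Equation (2.8) follows from the superpotential alone, which is not renormalized. Corrections to kinetic terms change only the normalization of its solutions, and gauge invariance forbids kinetic mixing of $\bar F$ with a U(3) singlet. Hence (2.9) survives supersymmetric corrections from the GUT scale, up to powers of $\Lambda_{U3}/\Lambda_{GUT}$.

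For the doublets, write $\fb=B_0\ell$, $\fb'=B'\ell$ and $\bar F=B\ell$. Canonical normalization means $B_0^\dagger B_0+B'^\dagger B'+B^\dagger B={\bf1}$. Equations (2.6) and (2.7) give $|M_5|^2B^\dagger B=|\lambda|^2\xi B_0^\dagger B_0$. Therefore
\begin{equation}
w=\cos^2\theta\,({\bf1}-\eta),\qquad\eta=B'^\dagger B',\qquad
\cos^2\theta=\frac{|\lambda|^2\xi}{M_L^2},\tag{2.10}
\end{equation}
where $M_L^2=|M_5|^2+|\lambda|^2\xi$. Up to corrections of order $\eta$, $M_L$ is the mass of the three vector-like doublets. Their color triplet partners have mass $M_5$.

The matrix $\eta$ is controlled by the lepton masses. The massless ten-plets obey $\ten'=-\epsilon_u\ten$, with $\epsilon_u=y_u\langle\hat Y_u\rangle/M_{10}$. If the $e^c$ component of $\ten$ is written as $Se^c$, normalization gives $S^\dagger({\bf1}+\epsilon_u^\dagger\epsilon_u)S={\bf1}$. So $\|S^{-1}\|_{op}^2=z\equiv1+\|\epsilon_u\|_{op}^2$, where $\|\cdot\|_{op}$ is the largest singular value. In the mass basis the charged lepton Yukawa matrix is
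\begin{equation}
y_5B'^TS={\rm diag}(h_e,h_\mu,h_\tau),\qquad h_a=\frac{m_a}{v\cos\beta}.\tag{2.11}
\end{equation}
Column $a$ of $B'$ thus has length at most $\sqrt z\,h_a/|y_5|$, and
\begin{equation}
|\eta_{ab}|\le\frac{z}{|y_5|^2}\,h_ah_b\tag{2.12}
\end{equation}
{\it for every choice of the yukawaon VEVs}. No alignment between the lepton and quark sectors is needed. For $\tan\beta=10$ and $z/|y_5|^2\le3$, we obtain $|\eta_{e\mu}|<6\times10^{-7}$ and $|\eta_{\mu\tau}|<2\times10^{-3}$.

Quark and neutrino masses arise as in Ref.~\cite{Koide}: from $\epsilon_d$, from the double seesaw in $\epsilon_u$, and from $M_\nu\propto B'^T\langle Y_R\rangle^{-1}B'$. Every positive matrix can be written as $\epsilon\epsilon^\dagger$ with $\epsilon$ symmetric. The four complex symmetric VEVs can therefore reproduce all observed masses and mixings, with $y_5$ and $y_{10}$ of order one.

\vspace{5mm}
{\large\bf 3. Yukawaon sector}

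The VEVs of $\hat Y_e,\hat Y_d,\hat Y_u$ and $Y_R$ are inputs in this paper. They may be fixed by any high-scale mechanism which does not involve U(3)-charged fields. Our task is to determine the VEV of $E$, and to show that O(3) breaking cannot disturb it.

The breaking of O(3) can produce arbitrary kinetic matrices in the index $\alpha$. We therefore take
\begin{equation}
K=\Tr(EZE^\dagger)+\Tr(\bar E^\dagger\bar Z\bar E)+\cdots,\tag{3.1}
\end{equation}
with any positive matrices $Z$ and $\bar Z$. We add a Fayet--Iliopoulos term with $\xi>0$ for the U(1) factor. The U(1) charges sum to zero, so this term is not additively renormalized \cite{FI}. For $\kappa_8\kappa_1\ne0$, a supersymmetric vacuum which preserves the standard model gauge group must satisfy
\begin{gather}
E\bar E=0,\qquad\Theta E=0,\qquad\bar E\Theta=0,\tag{3.2}\\
EZE^\dagger-\bar E^\dagger\bar Z\bar E+\zeta[\Theta,\Theta^\dagger]=\xi\,{\bf1}.\tag{3.3}
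\end{gather}
The constant $\zeta>0$ comes from the normalization of $\Theta_8$.

Let $P$ project onto the orthogonal complement of the image of $E$. Then $PE=0$, and $\Theta E=0$ gives $\Theta P=\Theta$. Multiply (3.3) by $P$ and take the trace. With $\|A\|^2=\Tr A^\dagger A$, the result is
\begin{equation}
\xi\,\Tr P=-\|\bar Z^{1/2}\bar EP\|^2+\zeta\left(\|P\Theta\|^2-\|\Theta\|^2\right)\le0 .\tag{3.4}
\end{equation}
Hence $P=0$ and $E$ is invertible. Equation (3.2) then gives $\bar E=\Theta=0$, and (3.3) becomes $EZE^\dagger=\xi{\bf1}$. {\it Up to a gauge transformation, the vacuum is unique:}
\begin{equation}
\langle E\rangle=\sqrt\xi\,Z^{-1/2},\qquad\langle\bar E\rangle=\langle\Theta\rangle=0 .\tag{3.5}
\end{equation}
The nine fields $E$ join the vector multiplets, and $\bar E$ pairs with $\Theta$ at a mass of order $\kappa\sqrt\xi$. No massless state is left in this sector.

We use generators with $\Tr\,t^At^B=\delta^{AB}$, and couplings $g/\sqrt2$ and $g_0/\sqrt2$ for SU(3) and U(1). From (1.2) and (3.5), $Q(X)=2\Tr(XEZE^\dagger X)=2\xi\Tr X^2$. The octet and singlet masses and the scale $\Lambda_F$ are
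\begin{equation}
M_8=g\sqrt\xi,\qquad M_1=g_0\sqrt\xi,\qquad\Lambda_F^2=2\xi,\tag{3.6}
\end{equation}
{\it independently of $Z$ and $\bar Z$}. This would fail if the VEVs were fixed by an $F$-term condition $E\bar E\propto{\bf1}$, since the masses would then depend on $Z$ and $\bar Z$.

Gauge boson exchange gives
\begin{equation}
{\cal L}_{eff}=-\tfrac12J^A_\mu(Q^{-1})_{AB}J^{B\mu},\qquad
J^A_\mu=\bar\ell\gamma_\mu B^\dagger t^AB\,\ell ,\tag{3.7}
\end{equation}
in which the gauge couplings have cancelled. With $\sum_At^A_{ij}t^A_{kl}=\delta_{il}\delta_{jk}$, this is
\begin{equation}
{\cal L}_{eff}=-\frac1{4\xi}\sum_{abcd}w_{ad}w_{cb}\,(\bar\ell_a\gamma_\mu\ell_b)(\bar\ell_c\gamma^\mu\ell_d).\tag{3.8}
\end{equation}
By a Fierz transformation, the part with four charged leptons is $-(\bar e_L\gamma_\mu we_L)^2/4\xi$. Comparison with the Fermi interaction, whose coefficient is $-1/v^2$, gives
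\begin{equation}
\delta_\mu=\frac{v^2w_{ee}w_{\mu\mu}}{2\xi},\qquad
{\rm Br}(\mu\to3e)=2\delta_\mu^2\left|\frac{w_{e\mu}}{w_{\mu\mu}}\right|^2 ,\tag{3.9}
\end{equation}
where we used the standard rate formula \cite{KO}. The first relation is (1.4) with the equality sign. For $\delta_\mu=2.5\times10^{-4}$, the second relation and (2.12) give ${\rm Br}(\mu\to3e)<5\times10^{-20}$ at tree level.

Loops at the GUT scale can change $w$, although they cannot change (2.9) or (3.6). After the heavy fields are removed, let $Z_L$ be the kinetic matrix of the doublets in $\fb_\alpha$, and define ${\bf1}+\Delta=Z^{1/2}Z_LZ^{1/2}$. By (2.7) and (3.5), the norm of a massless doublet is $\bar F^\dagger[{\bf1}+\tan^2\theta({\bf1}+\Delta)]\bar F$. In the gauge where $B$ is Hermitian, this gives
\begin{equation}
w=\cos^2\theta\,({\bf1}+\sin^2\theta\,\Delta)^{-1}.\tag{3.10}
\end{equation}
For $Z$, $\bar Z$ and $Z_L$ proportional to unity, the light fields in (2.4) have an accidental U(3) symmetry acting on $\alpha$. The vacuum preserves its diagonal combination with the gauge group. The charged lepton Yukawa matrix reduces this to the three lepton numbers. At any loop order, therefore, lepton flavor violation must involve these kinetic matrices or the neutrino masses.

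As in Ref.~\cite{Koide}, we assume that supersymmetry breaking is flavor blind. A common soft mass for $E$ then only shifts $\xi$ in (3.5), and the induced $D$-term is proportional to unity.

\vspace{5mm}
{\large\bf 4. Energy scales}

We first derive (1.3) and (1.4) for an arbitrary scalar sector. Equation (3.7) holds in general if the $d^c$ current is added to $J^A$. Extend $Q^{-1}$ linearly to complex matrices. By (1.2),
\begin{equation}
\Tr[X^\dagger Q^{-1}(X)]\ge\|X\|^2/\Lambda_F^2\quad\text{for all }X.\tag{4.1}
\end{equation}

Let $b_e$ and $b_\mu$ be the columns of $B$. The coefficient of $-(\bar\ell_e\gamma\ell_\mu)(\bar\ell_\mu\gamma\ell_e)$ is the left side of (4.1) with $X=b_\mu b_e^\dagger$, for which $\|X\|^2=w_{ee}w_{\mu\mu}$. After a Fierz transformation this operator adds to $W$ exchange with the same sign. Other neutrino flavors can only increase the rate. This proves (1.4).

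For the kaon decay take $X=\tilde b_s\tilde b_d^\dagger$, built from the columns of $\tilde B$, so that $\|X\|=w_q$. The coefficients of the $s\to d\nu\bar\nu$ operators form the matrix $C=B^\dagger Q^{-1}(X)B$ in neutrino flavor. Only the vector quark current contributes to $K\to\pi$, and neutrino flavors are not observed. With a suitable sign convention for the standard model matrix $C_{SM}$, the isospin relation to $K_{e3}$ decay \cite{MP} gives
\begin{equation}
{\rm Br}(K^+\to\pi^+\nu\bar\nu)=\frac{2r\,v^4\,{\rm Br}(K^+_{e3})}{|V_{us}|^2}\,\|C+C_{SM}\|^2 .\tag{4.2}
\end{equation}
With $r=0.90$, the prefactor exceeds $1.6\times10^{-3}$ TeV$^4$. NA62 finds $(9.6^{+1.9}_{-1.8})\times10^{-11}$ \cite{NA62}, and we use the upper limit $1.4\times10^{-10}$. The standard model rate, about $8\times10^{-11}$, is shared almost equally by the three flavors \cite{Buras}. Thus
\begin{equation}
\|C+C_{SM}\|<3.0\times10^{-4}\ {\rm TeV}^{-2},\qquad
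\|C_{SM}\|_{op}<1.5\times10^{-4}\ {\rm TeV}^{-2}.\tag{4.3}
\end{equation}

We may suppose $w_\ell w_q>0$. Put $N=B^{-1}X(B^{-1})^\dagger$. It has rank one, so $|\Tr N^\dagger C_{SM}|\le\|N\|\,\|C_{SM}\|_{op}$, and it obeys $\|N\|\le w_q/w_\ell$. Also $\Tr N^\dagger C=\Tr[X^\dagger Q^{-1}(X)]$. From (4.1) and the Schwarz inequality,
\begin{equation}
\frac{w_q^2}{\Lambda_F^2}\le\Tr N^\dagger C\le\frac{w_q}{w_\ell}\left(\|C+C_{SM}\|+\|C_{SM}\|_{op}\right).\tag{4.4}
\end{equation}
Inserting (4.3) gives (1.3). No mixing matrix has been specified, and destructive interference with the standard model is allowed for. We have assumed only that the bosons are much heavier than the kaon and that no unrelated new amplitude cancels theirs. The bound concerns the largest scale, so it does not exclude a few light bosons in a hierarchical spectrum.

In Ref.~\cite{Koide}, $\langle Y_{e,d}\rangle/M_5\simeq0.1$ gives $w_\ell,w_q\ge0.99$. That model has six scalars with indices $(i,\alpha)$. If the singular values of their VEVs do not exceed $\Lambda_{U3}$, then $\Lambda_F^2\le12\Lambda_{U3}^2$, and (1.3) requires $\Lambda_{U3}>13$ TeV. At the value $\Lambda_{U3}=2$ TeV used there, (4.2) and (4.4) give a branching ratio above $6\times10^{-7}$. This is more than 4000 times the limit.

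In the present model (1.3) is empty, and the scale is limited by $\delta_\mu$. The $W$ mass shifts by
\begin{equation}
\delta M_W=-\frac{M_W}2\,\frac{\sin^2\theta_W}{\cos2\theta_W}\,\delta_\mu\simeq-17\,\delta_\mu\ {\rm GeV}.\tag{4.5}
\end{equation}
The measured and predicted masses, $80.369(13)$ and $80.353(6)$ GeV \cite{PDG}, give $\delta_\mu\lesssim8\times10^{-4}$ at $2\sigma$. By (1.4), {\it every} model then needs $\Lambda_F/w_\ell\gtrsim6$ TeV. A breaking scale of 1 TeV is possible only with $w_\ell$ well below one, and the meaningful figure of merit is $\Lambda_F/w_\ell$.

Table 2 gives three examples. Point II has the values $\Lambda_{U3}=2$ TeV and $\alpha_F=0.02$ of Ref.~\cite{Koide}. At points I and II, $\Lambda_F/w_\ell\simeq11$ TeV, whereas (1.3) demands 47 TeV of any model with $w_q=w_\ell$. The interaction strength $w_\ell^2/\Lambda_F^2$ is thus about 18 times the largest possible in such models.

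\begin{table}[ht]
\begin{center}
\begin{tabular}{l|ccc}\hline
 & I & II & III\\ \hline
$\Lambda_{U3}$ [TeV] & 1 & 2 & 8\\
$g,\ g_0$ & 0.7, 0.5 & 0.5, 0.5 & 0.125, 0.125\\
$\lambda,\ \kappa_8=\kappa_1$ & 0.65, 0.25 & 0.5, 0.25 & 0.35, 0.1\\ \hline
$M_8,\ M_1$ [TeV] & 0.7, 0.5 & 1, 1 & 1, 1\\
$M_L$ [TeV] & 1.82 & 1.97 & 3.28\\
$\cos^2\theta$ & 0.128 & 0.257 & 0.731\\
$10^4\,\delta_\mu$ & 2.5 & 2.5 & 1.3\\
$4\pi/g^2,\ 4\pi/g_0^2$ at $\Lambda_{GUT}$ & 16, 11 & 41, 11 & 795, 765\\ \hline
\end{tabular}
\end{center}
\caption{Examples with $M_5=1.7$ TeV, from Eqs.~(2.10), (3.6), (3.9) and (4.6).}
\end{table}

At these points $M_W$ moves by about 4 MeV or less. The first-row CKM sum moves by $-2\delta_\mu$, toward the observed deficit. Electroweak and CKM data pull $\delta_\mu$ in opposite directions, each with an error of about $3\times10^{-4}$ \cite{CHM}. The LEP contact scale is $\sqrt{4\pi}\Lambda_F/\cos^2\theta\simeq39$ TeV or more, against limits of about 10 TeV \cite{BBB}.

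Next we check the evolution up to $\Lambda_{GUT}=2\times10^{16}$ GeV at one loop. The only new light fields with standard model charges form three complete $\f+\fb$. Unification is therefore preserved, with $\alpha_5^{-1}\simeq25-(3/2\pi)\ln(\Lambda_{GUT}/M_5)\simeq11$. The splitting of doublets and triplets shifts the predicted $\alpha_3^{-1}$ by $(27/14\pi)\ln(M_L/M_5)$, which is at most 0.4 in Table 2.

The family sector contains 16 triplets or antitriplets and one adjoint. With $t=\ln\mu$,
\begin{equation}
\frac d{dt}\frac{4\pi}{g^2}=-\frac{8+3-9}{2\pi},\qquad
\frac d{dt}\frac{4\pi}{g_0^2}=-\frac8{2\pi}.\tag{4.6}
\end{equation}
Starting from 1 TeV, the two inverse couplings decrease by 9.7 and 39. For $\kappa=\max(\kappa_8,\kappa_1)$, the Yukawa couplings obey
\begin{equation}
16\pi^2\frac{d\ln\lambda}{dt}\le8\lambda^2+3\kappa^2-3g_2^2-\frac{16}3g^2,\qquad
16\pi^2\frac{d\ln\kappa}{dt}\le9\kappa^2+2\lambda^2-\frac{16}3g^2 .\tag{4.7}
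\end{equation}
The omitted terms have a negative sum for $\tan\beta=10$. Both $g$ and $g_2$ increase, and $g_2^2\ge0.4$. At points I and II the right sides are negative, so $\lambda$ and $\kappa$ decrease. At point III, $\lambda$ decreases and $\kappa$ grows by less than 10\%. There is no Landau pole.

We close this section with three small effects. The first two are given as order-of-magnitude estimates only.

First, $\Delta$ in (3.10) receives off-diagonal terms from loops which feel O(3) breaking. The limit ${\rm Br}(\mu\to3e)<10^{-12}$ \cite{PDG} and (3.9) require $\sin^2\theta\,|\Delta_{e\mu}|\lesssim3\times10^{-3}$. Dimensional analysis gives ${\rm Br}(\mu\to e\gamma)\sim(6\alpha/\pi)(v^2\cos^2\theta/\xi)^2|\Delta_{e\mu}|^2$, so the limit $1.5\times10^{-13}$ \cite{MEG} requires $|\Delta_{e\mu}|\lesssim10^{-3}$. The loops are of order $y_e^2/16\pi^2$ and $g_{O3}^2/16\pi^2$, times logarithms of heavy mass ratios. Couplings $y_e,g_{O3}\sim0.1$ give $|\Delta_{e\mu}|\sim10^{-4}$.

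Second, the singlet boson mixes kinetically with hypercharge. There is no large logarithm, because $F$ and $\bar F$ are complete SU(5) multiplets. Their TeV thresholds induce a family-universal coupling to quarks of order $10^{-3}$, which changes no flavor.

Third, the color triplets in $F$ and $\bar F$ are very long-lived in the model as written. A small $R$-violating term $\lambda'F^iE_{i\alpha}\fb''_\alpha$ lets them decay. It leaves (2.7) unchanged and replaces (2.9) by $\|\tilde w\|_{op}\le|\lambda'|^2\xi/|M_5|^2$. Every quark-lepton coefficient is then at most $|\lambda'|^2/2|M_5|^2$. For $|\lambda'|\le10^{-3}$ this is below $(2000\ {\rm TeV})^{-2}$.

\vspace{5mm}
{\large\bf 5. Concluding Remarks}

A U(3) family symmetry shared by $\ell$ and $d^c$ cannot be completely broken at a few TeV, whatever the mixing angles. SU(5) does not, however, force the light states to share it. In the model (2.2)--(2.4), the anomalies cancel, the U(3) vacuum is unique, and the couplings remain perturbative up to unification. All nine gauge bosons can lie at or below 1 TeV. They saturate the bound (1.4), so no model of a U(3) triplet of lepton doublets, unified or not, reaches a lower scale for the same weights and the same $\delta_\mu$.

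The main signal is the operator (3.8), which is fixed by one number. It predicts a positive $\delta_\mu$, nearly equal shifts in the leptonic $\tau$ decays, and correlated effects in $e^+e^-\to\ell^+\ell^-$. The diagonal bosons would appear as resonances at a TeV lepton collider. If $E$ is coupled to $\fb''$ instead of $\fb$, Sec.~2 holds with $\ell$ and $d^c$ exchanged, and the nine bosons couple only to down quarks. We have not studied the phenomenology of that version.

Some assumptions remain. As in Ref.~\cite{Koide}, the forms (2.1) and the origin of the fermion mass hierarchy are not derived, and we claim no new mass relation. The TeV values of $M_5$ and $\sqrt\xi$ are radiatively stable but unexplained. We have worked in global supersymmetry. In supergravity a constant $\xi$ is problematic \cite{KS}, although soft masses proportional to the U(1) charge give the same scalar potential. We have not made a global fit or a recast of LHC searches, and the cosmology of the lightest state in $\bar E$ and $\Theta$, which is stable, is left open.

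\end{document}
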